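\documentclass[12pt]{article}

\usepackage[numbers,sort&compress]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{{\mathcal A}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\bW}{{\bf W}}
\newcommand{\E}{{\mathbb E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Capacity-Achieving Rateless Polar Codes\\ by Puncturing Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The simplest rateless scheme fixes a low-rate mother code and sends its bits one after another. Polar codes have been thought unsuitable for this, because their reliable indices depend on both the channel and the puncturing pattern. We show that they are suitable. There is one polar code, with Ar{\i}kan's transform and all-zero frozen bits, and one order of transmission, such that the standard successive cancellation decoder recovers $K$ information bits from any $(1+\epsilon)K/I(W)$ consecutive coded bits. This holds on {\em every} binary-input symmetric channel $W$ whose capacity $I(W)$ exceeds a prescribed constant, with no ordering by degradation. We also determine the price: for large $K$, the shortest such mother code has length $K\cdot 2^{\epsilon^{-1/2+o(1)}}$. The lower bound holds for every information set and puncturing pattern, even with list decoding and dynamic frozen bits.
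\end{abstract}

\section{Introduction}

A transmitter that does not know its channel can keep sending coded bits until the message is acknowledged. Such a rateless scheme is {\em capacity-achieving} over a class of channels if, on each channel $W$ of the class, about $K/I(W)$ coded bits suffice for $K$ information bits. The usual implementation is by {\em puncturing}. A mother code of low rate is encoded once, its bits are sent in a fixed order, and the receiver runs the decoder of the mother code with the missing bits marked as erased.

For polar codes \cite{Ari09} there is an obstacle. The mother code has one information set, while the set of reliable indices moves with the channel and with the puncturing pattern. Li, Tse, Chen and Shen \cite{LTCS} raised the question of how to puncture a polar mother code so that it stays good. They went around it by incremental freezing, which encodes information bits again in later blocks. Hong, Hui and Mari\'c \cite{HHM} found a similar scheme independently and also left rate-compatible puncturing open. Both schemes need channels ordered by degradation. Mondelli et al.\ \cite{MHMHH} removed this assumption for finite families by adding polarization steps outside Ar{\i}kan's transform.

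Punctured polar codes are known to achieve capacity when the information set is designed for one channel and one pattern \cite{HHM,ELLK,ST}. Puncturing with a fixed information set has been studied at finite lengths \cite{EP,LSN}. Recently Zhang et al.\ \cite{ZWTWT} argued that a single conventional mother code is unattainable in general, and changed the decoding order instead. A theorem of Hassani, Korada and Urbanke \cite{HKU} supports this doubt: under successive cancellation (SC), an unpunctured polar code cannot achieve capacity on both the binary erasure channel (BEC) and the binary symmetric channel (BSC).

In this paper we show that puncturing is enough, for all binary-input memoryless symmetric (BMS) channels at once. By a {\em mother polar code} we mean the span of $K$ rows of $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)^{\otimes m}$, with length $N=2^m$ and frozen bits zero. The decoder is Ar{\i}kan's, in its usual order, with log-likelihood ratio zero at punctured coordinates. The receiver knows the channel and the transmitter does not. Logarithms are to base~2.

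\begin{theorem}\label{thm:main}
There is an absolute constant $\alpha>0$, and for each $C_0\in(0,1)$ there are $c,\epsilon_0>0$, such that the following holds. For every $\epsilon\in(0,\epsilon_0]$ and $K\ge 2^{c\log^2(1/\epsilon)}$ there is a mother polar code with $K$ information bits and length
\[
N\le K\cdot 2^{\,c\,\epsilon^{-1/2}\log^3(1/\epsilon)},
\]
and a list of at least $4K/C_0$ of its coordinates, with this property. If any $n$ consecutive entries of the list are sent over any BMS channel $W$ with $nI(W)\ge(1+\epsilon)K$, then SC decoding fails with probability at most $2^{-K^\alpha}$.
\end{theorem}

The list is long enough for every channel of capacity at least $C_0$. The channel may even change from packet to packet (Theorem~\ref{thm:packets}). The mother code has very low rate, and our second result says that it must.

\begin{theorem}\label{thm:converse}
Let $W$ be a BMS channel of capacity $C\in(0,1)$, and put $\Gamma=I(W^-)-C^2$. Take any mother polar code with $K$ information bits and length $N$, where each frozen bit may now be a linear function of earlier bits. Transmit any $n\ge2$ of its coordinates. Suppose that SC list decoding with list size $L$ fails with probability at most $p$ on the BEC of capacity $C$, and that some decoder fails with probability at most $p$ on $W$. Then, with $\ell=\lceil\log(2N/n)\rceil$,
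\begin{equation}\label{eq:converse}
nC\ \ge\ (1-p)K+\frac{\Gamma n}{2\ell^2}-\log L-2 .
\end{equation}
In particular, if $n=\lceil(1+\epsilon)K/C\rceil$, $p\le\epsilon$ and $\log L+3\le\epsilon K$, then
\[
N\ \ge\ K\cdot 2^{\sqrt{\Gamma/(6\epsilon)}-2}.
\]
\end{theorem}

The constant $\Gamma$ is positive for every BSC with $0<C<1$, and is about $0.036$ at $C=1/2$. So the exponent $1/2$ in Theorem~\ref{thm:main} is optimal. Stated in terms of $K$, a mother code of length $K^{1+o(1)}$ gives overhead $\epsilon=(\log\log K)^7/\log^2K$, and no mother code of polynomial length gives overhead $o(1/\log^2K)$. Letting $C_0$ tend to zero slowly yields one sequence of codes that is capacity-achieving on every BMS channel of positive capacity. Encoding and decoding take $O(N\log N)$ operations, which is $O(K\log K)$ for fixed $\epsilon$.

The idea is as follows. The capacities of the polarized channels $W^-$ and $W^+$ depend on the details of $W$, but their average is $I(W)$. A puncturing pattern can decide {\em at which indices} these two channels appear. We build two patterns that place $W^-,W^+,W^-,\dots$ and $W^+,W^-,W^+,\dots$ on the same list of indices, and choose between them at random in each block. One step of polarization then takes place, yet each index keeps average capacity $I(W)$. After repeating this, each index sees nearly an erasure channel whose erasure probability depends only on $I(W)$. One information set then serves all channels.

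Aligning the minus channel of one pair with the plus channel of another comes from the universal polar codes of \c{S}a\c{s}o\u{g}lu and Wang \cite{SW} and Hassani and Urbanke \cite{HU}, who rewire the transform to do it. Our contribution is to obtain such an alignment by deleting coordinates, with a loss that is only inverse quadratic in the number of levels used, and to show that this loss is unavoidable.

Section~\ref{sec:scheme} builds the scheme and proves Theorem~\ref{thm:main}. Section~\ref{sec:price} proves Theorem~\ref{thm:converse}, and Section~\ref{sec:conclusion} lists what remains open.

\section{Rateless Punctured Polar Codes}
\label{sec:scheme}

\subsection{Polar Codes Basics}

Let $h$ be the binary entropy function and $Z(W)$ the Bhattacharyya parameter. A BMS channel satisfies $1-I(W)\le Z(W)\le\sqrt{1-I(W)^2}$. The channel $V\otimes W$ sends its input over both $V$ and $W$. The channel $V\boxplus W$, on input $u$, draws a uniform bit $x$ and sends $u+x$ over $V$ and $x$ over $W$. Up to equivalence, $W^-=W\boxplus W$ and $W^+=W\otimes W$. We have
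\begin{equation}\label{eq:chain}
I(V\boxplus W)+I(V\otimes W)=I(V)+I(W),
\end{equation}
as well as $Z(V\otimes W)=Z(V)Z(W)$ and $Z(W^-)\le 2Z(W)$. We also use the extremes of information combining \cite{LHHH,SSZ}:
\begin{align}
1-I(W^-)&\ge h(2p(1-p))\quad\text{if } h(p)=1-I(W),\label{eq:mgl}\\
1-I(V\otimes W)&\ge(1-I(V))(1-I(W)).\label{eq:bec}
\end{align}

We describe the transform by monomials, as in \cite{BDOT}. There are $m$ ordered {\em levels}. Input bits and coded bits are both indexed by sets of levels, and
\[
x_P=\sum_{S\subseteq P}u_S \pmod 2.
\]
The set $S$ records the positions of the minus signs in the usual $\pm$ sequence. We write sets as products, so $ab$ means $\{a,b\}$. The SC order is
\[
S\prec S' \iff \text{the first level in which $S$ and $S'$ differ belongs to $S$.}
\]
In particular, a set precedes its proper subsets. The bits $u_{S'}$ with $S'\prec S$ are the {\em past} of $S$.

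Attach a BMS channel $W_P$ to each coordinate $P$, and let $u$ be uniform. The synthetic channel $\bW^S$ has input $u_S$, and its output is all the channel outputs $Y$ together with the past. A {\em pattern} $T$ is a set of transmitted coordinates. We write $W_T^S$ for the synthetic channel when the coordinates in $T$ carry $W$ and all others carry the useless channel. The following facts from \cite{Ari09} do not need the $W_P$ to be identical.
\begin{itemize}
\item[(P1)] $\sum_S I(\bW^S)=\sum_P I(W_P)$.
\item[(P2)] Split the levels into a first part and a last part. A {\em block} consists of the coordinates that agree on the last part. Then $\bW^{(\sigma,\lambda)}$ is the $\lambda$-th synthetic channel of the transform on the last levels, in which each coordinate carries the $\sigma$-th synthetic channel of the corresponding block.
\item[(P3)] With information set $\A$, SC decoding fails with probability at most $\sum_{S\in\A}Z(\bW^S)$.
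\end{itemize}

\subsection{Degradedness and Speed of Polarization}

Write $W\succeq V$ if $V$ is a degraded version of $W$. Upgrading any $W_P$ upgrades every $\bW^S$, and so does not increase the bound in (P3).

When a channel is drawn at random and revealed to the receiver, we call the result its {\em mixture}. The values of $I$ and $Z$ for a mixture are the expected values. If the $W_P$ are independent with common mixture $W$, then the mixture of $\bW^S$ is the ordinary synthetic channel $W^S$.

We measure polarization by $\phi(x)=\sqrt{\min(x,1-x)}$, and write $\phi(W)$ for $\phi(I(W))$. For $x,y\in[0,1]$ and $0<\theta\le1/2$,
\begin{equation}\label{eq:phi}
|\phi(x)-\phi(y)|\le\sqrt{|x-y|},\qquad
x\le {\bf 1}\{x\ge1-\theta\}+\phi(x)/\sqrt\theta .
\end{equation}
The next two lemmas are standard in substance \cite{AT,GX}. We prove them because we need constants that do not depend on the channel.

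\begin{lemma}\label{lem:step}
There is an absolute constant $\gamma\in(0,1)$ such that $\phi(W^-)+\phi(W^+)\le2\gamma\phi(W)$ for every BMS channel $W$. Moreover, $\phi(V\otimes W)$ and $\phi(V\boxplus W)$ are both at most $\phi(V)+\phi(W)$.
\end{lemma}

\begin{proof}
Let $d=\phi(W)^2$ and $I(W^\pm)=I(W)\pm\Delta$, so that $0\le\Delta\le d$. By \eqref{eq:mgl}, $\Delta\ge h(2p(1-p))-h(p)$. The ratio of this bound to $d$ is continuous and positive for $0<p<1/2$, and tends to $1$ at both ends. Hence $\Delta\ge t_0d$ for an absolute $t_0\in(0,1)$, and
\[
\phi(W^-)+\phi(W^+)\le\sqrt{d+\Delta}+\sqrt{d-\Delta}\le\big(\sqrt{1+t_0}+\sqrt{1-t_0}\big)\phi(W).
\]
The last factor is less than $2$.

If $I(V),I(W)\le1/2$, use $I(V\otimes W)\le I(V)+I(W)$. Otherwise use $I(V\otimes W)\ge\max(I(V),I(W))$. In both cases $\phi(V\otimes W)^2\le\phi(V)^2+\phi(W)^2$. The bounds $I(V)+I(W)-1\le I(V\boxplus W)\le\min(I(V),I(W))$ give the same inequality for $\boxplus$.
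\end{proof}

\begin{lemma}\label{lem:outer}
There are absolute constants $\alpha_1,\mu>0$ with this property. For every BMS channel $D$, every $\delta\in(0,1/2)$ and every $n_1=2^{m_1}\ge\delta^{-\mu}$, at least $(I(D)-\delta)n_1$ of the $n_1$ synthetic channels of $D$ have $Z\le2^{-n_1^{\alpha_1}}$.
\end{lemma}

\begin{proof}
Let $m_1=m'+m''$ with $m''=\lfloor\kappa m_1\rfloor$ for a small absolute $\kappa>0$. A large $\mu$ makes $m_1$ large. After $m'$ levels the average of $\phi$ is at most $\theta=\gamma^{m'}$. By \eqref{eq:phi}, a fraction at least $I(D)-\sqrt\theta$ of the channels have capacity at least $1-\theta$. For these, $Z\le\sqrt{2\theta}\le2^{-m''-1}$ if $\kappa$ is small.

Let $Z_i$ be the parameter after $i$ further levels. A minus step does not increase $2^{m''-i}Z_i$, and a plus step takes it to at most its square. So $w$ plus steps give $Z_{m''}\le2^{-2^w}$. By Hoeffding's inequality, $w\ge m''/3$ on all but a fraction $e^{-m''/18}$ of the paths. Take $\alpha_1=\kappa/4$, and $\mu$ so large that $\sqrt\theta+e^{-m''/18}\le\delta$.
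\end{proof}

\subsection{A Puncturing Pattern: Basic Version}

Fix integers $r\ge1$ and $s\ge3$ such that $M=s(s-1)/2$ is odd. We begin with $2s$ levels $a_1,\dots,a_s,b_1,\dots,b_s$, in this order. The {\em slots} are the $M$ indices $a_kb_l$ with $k+l\le s$. List them in SC order as $\lambda_1\prec\dots\prec\lambda_M$; this is the lexicographic order of $(k,l)$. The {\em pilots} are the members of
\[
\Pi=\{\emptyset\}\cup\{a_k,\ b_k,\ a_kb_{s+1-k}:1\le k\le s\}\cup\{b_{l-1}b_l,\ b_1b_l:2\le l\le s\}.
\]
There are $Q\le5s$ pilots, and none is a slot. Since $\Pi$ is closed under subsets, the vectors $x_\Pi=(x_\pi)_{\pi\in\Pi}$ and $u_\Pi=(u_\pi)_{\pi\in\Pi}$ determine each other.

For $1\le t<M$ we define a pair of coordinates $p_t,q_t$ that links the slots $\lambda_t$ and $\lambda_{t+1}$. Let $\lambda_t=a_kb_l$. There are two cases:
\[
\begin{array}{llll}
\text{(i) } k+l<s: & \lambda_{t+1}=a_kb_{l+1}, & p_t=a_kb_{l+1}, & q_t=a_kb_lb_{l+1};\\[2pt]
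\text{(ii) } k+l=s: & \lambda_{t+1}=a_{k+1}b_1, & p_t=a_{k+1}b_1b_l, & q_t=a_ka_{k+1}b_1b_l.
\end{array}
\]
In case (ii) we have $l\ge2$, since $t<M$. These coordinates are distinct and lie outside $\Pi$. Indeed, those of size two are slots. Those of size three are told apart by the $a$-index plus the largest $b$-index, which is at most $s$ in case (i) and equals $s+1$ in case (ii).

Call a bit $u_S$ {\em available for} $\lambda$ if $S\prec\lambda$ or $S\in\Pi$.

\begin{lemma}\label{lem:algebra}
For $1\le t<M$,
\begin{align*}
x_{p_t}&=u_{\lambda_{t+1}}+\text{\rm (a sum of bits available for $\lambda_{t+1}$)},\\
x_{p_t}+x_{q_t}&=u_{\lambda_t}+\text{\rm (a sum of bits available for $\lambda_t$)}.
\end{align*}
\end{lemma}

\begin{proof}
In case (i), $p_t=\lambda_{t+1}$ and its proper subsets are pilots. The subsets of $q_t$ not contained in $p_t$ are $\lambda_t$, its superset $q_t$, and the pilots $b_l$ and $b_lb_{l+1}$.

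In case (ii), the subsets of $p_t$ are $\lambda_{t+1}$, its superset $p_t$, and the pilots $a_{k+1}b_l$, $b_1b_l$, $a_{k+1}$, $b_1$, $b_l$, $\emptyset$. The subsets of $q_t$ not contained in $p_t$ are those containing $a_k$. If such a subset also contains $a_{k+1}$ or $b_1$, it precedes $\lambda_t=a_kb_l$. The others are $\lambda_t$ and the pilot $a_k$.
\end{proof}

So if the pilots were known, the pair $p_t,q_t$ would act as one polarization step, with its minus channel at $\lambda_t$ and its plus channel at $\lambda_{t+1}$. We make the pilots known by repetition. Plain repetition would waste order $s$ coordinates out of order $s^2$, which is too much. We therefore let each repeated copy carry a new input bit.

Put $(Q+1)r$ more levels $z_1,z_2,\dots$ in front of $a_1$, and number the pilots $\pi_0,\dots,\pi_{Q-1}$. For a parity $e\in\{0,1\}$ and a shift $\rho\in\{0,\dots,r-1\}$, the pattern $G(e,\rho)$ consists of
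\begin{itemize}
\item the {\em pairs} $\{p_t,q_t\}$ with $t\equiv e\pmod2$, and
\item for each $\nu$, the {\em group} $\{\pi_\nu\}\cup\{\pi_\nu z_{\rho+\nu r+j}:1\le j\le r\}$.
\end{itemize}
Its size is $g=M-1+Q(r+1)$.

Attach the same BMS channel $V_t$ to both coordinates of pair $t$. In group $\nu$, attach $V_{\nu,0}$ to $\pi_\nu$ and $V_{\nu,j}$ to $\pi_\nu z_{\rho+\nu r+j}$. All other coordinates are punctured. Put
\[
R_{\nu,j}=I(V_{\nu,0}\otimes\dots\otimes V_{\nu,j}),\qquad \xi=\sum_\nu(1-R_{\nu,r}).
\]
We assign {\em nominal capacities} to $g$ distinct indices:
\begin{align}
I^*_{\lambda_t}&=I(V_t^-),\qquad I^*_{\lambda_{t+1}}=I(V_t^+) \qquad (t\equiv e),\nonumber\\
I^*_{z_{\rho+\nu r+j}}&=I\big(V_{\nu,j}\boxplus(V_{\nu,0}\otimes\dots\otimes V_{\nu,j-1})\big)=I(V_{\nu,j})+R_{\nu,j-1}-R_{\nu,j},\label{eq:nominal}\\
I^*_{\pi_\nu}&=R_{\nu,r}.\nonumber
\end{align}

\begin{lemma}\label{lem:pattern}
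Each of these $g$ indices $S$ satisfies $|I(\bW^S)-I^*_S|\le g\xi$.
\end{lemma}

\begin{proof}
We first show that $I(\bW^S)\ge I^*_S-\xi$. Since the channels are symmetric, the receiver can undo any known flip of an input.

Let $S=z_i$ with $i=\rho+\nu r+j$, and write $\pi=\pi_\nu$. For any $i'$ we have $x_{\pi z_{i'}}+x_\pi=\sum_{S'\subseteq\pi}u_{S'z_{i'}}$. For $i'<i$, all terms of this sum are in the past. For $i'=i$, all terms except $u_{z_i}$ are. The bit $x_\pi$ contains the term $u_\emptyset$, so it is uniform and independent of $u_{z_i}$ and the past. The first $j+1$ outputs of group $\nu$ thus form the channel in \eqref{eq:nominal}, and $I(\bW^S)\ge I^*_S$.

Now let $S$ be a slot or a pilot. All bits whose index contains a $z$-level are in the past. Group $\nu$ then gives $r+1$ independent observations of $x_{\pi_\nu}$. Hence $H(u_\Pi\mid Y,\text{past})=H(x_\Pi\mid Y,\text{past})\le\xi$, and
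\[
H(u_S\mid Y,\text{past})\le\xi+H(u_S\mid Y,\text{past},u_\Pi).
\]
For a pilot, the last term is zero. For a slot we apply Lemma~\ref{lem:algebra}, given the past and $u_\Pi$.
\begin{itemize}
\item If $S=\lambda_t$ with $t\equiv e$, then $x_{p_t}+x_{q_t}$ equals $u_S$ up to a known flip. The bit $x_{p_t}$ is uniform and independent of $u_S$, because it contains $u_{\lambda_{t+1}}$. So the last term is at most $1-I(V_t^-)$.
\item If $S=\lambda_{t+1}$ with $t\equiv e$, then $x_{p_t}+x_{q_t}$ is known, and both $x_{p_t}$ and $x_{q_t}$ equal $u_S$ up to known flips. So the last term is at most $1-I(V_t^+)$.
\end{itemize}

This proves the lower bound. By \eqref{eq:chain} and telescoping, the nominal capacities sum to the total capacity of the attached channels. By (P1), so do the capacities of all the synthetic channels. The lower bounds for the other $g-1$ indices therefore give $I(\bW^S)\le I^*_S+g\xi$.
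\end{proof}

\subsection{An Example}

Take $s=3$. The slots are $a_1b_1\prec a_1b_2\prec a_2b_1$. The first pair is $p_1=a_1b_2$ and $q_1=a_1b_1b_2$, for which
\begin{align*}
x_{p_1}&=u_{a_1b_2}+(u_{a_1}+u_{b_2}+u_\emptyset),\\
x_{p_1}+x_{q_1}&=u_{a_1b_1}+(u_{a_1b_1b_2}+u_{b_1b_2}+u_{b_1}).
\end{align*}
The second pair is $p_2=a_2b_1b_2$ and $q_2=a_1a_2b_1b_2$. Suppose the pilots are known. With $e=1$, the first two slots see $W^-$ and $W^+$. With $e=0$, the last two do. If $e$ is random, the middle slot sees a mixture of $W^-$ and $W^+$. Its capacity is exactly $I(W)$, whatever $W$ is. For large $s$ this is true of all slots but the two at the ends.

\subsection{Universal Polarization by Puncturing}

We now apply the basic pattern recursively. For a random pattern $T$, let $\overline W{}^\sigma$ be the mixture of $W_T^\sigma$.

\begin{proposition}\label{prop:universal}
Fix $C_1\in(0,1)$. For all small enough $\delta>0$ there is a random pattern $T$ on $m_0=O(\delta^{-1/2}\log^3(1/\delta))$ levels, of fixed size $n_0=2^{O(\log^2(1/\delta))}$ with $n_0\le2^{m_0-1}$, that has the following property. For each $C\in[C_1,1]$ there are BMS channels $D_\sigma$, for at most $n_0$ indices $\sigma$, such that
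\[
\sum_\sigma I(D_\sigma)\ge(C-5\delta)n_0
\]
and $\overline W{}^\sigma\succeq D_\sigma$ for {\em every} BMS channel $W$ with $I(W)\ge C$. The implied constants depend only on $C_1$.
\end{proposition}

\begin{proof}
{\em Parameters.} Let $\gamma'=(1+\gamma)/2$, and let $J$ be the least integer with $\gamma'^J\le\delta^2/2$. Let $r=\lceil c_1\log(1/\delta)\rceil$. Let $s$ be the least integer with $s\ge2\sqrt{Jr/\delta}$ and $M$ odd. Put $\eta=gQ\exp(-rC_1^2/8)$.

Here $J=\Theta(\log(1/\delta))$, $s=\Theta(\delta^{-1/2}\log(1/\delta))$ and $s^2/4\le g\le s^2$. So if $c_1$ is a large constant and $\delta$ is small,
\begin{equation}\label{eq:params}
\frac{Jr}{g}\le\delta,\quad \frac Jr\le\frac{C_1}4,\quad \eta\le\delta^5,\quad 6J\eta\le\delta\le\frac{C_1}4,\quad \frac{Qr(r+1)}g\le\gamma'-\gamma .
\end{equation}

{\em The pattern.} Let $T_0$ be a single transmitted coordinate. To form $T_{j+1}$, append the levels of the basic pattern after those of $T_j$, and draw $e$ and $\rho$ uniformly and independently. Each coordinate of the basic pattern now stands for a block.
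\begin{itemize}
\item For each pair in $G(e,\rho)$, draw one fresh sample of $T_j$ and use it in {\em both} blocks.
\item For each coordinate of each group, use a fresh sample of $T_j$.
\item Puncture all other blocks entirely.
\end{itemize}
Let $T=T_J$. Then $n_0=g^J$ and $m_0=J((Q+1)r+2s)$, as claimed. The last $z$-level is never used, so $n_0\le2^{m_0-1}$.

The set
\[
\Lc=\{\lambda_2,\dots,\lambda_{M-1}\}\cup\{z_i:r\le i\le Qr\}\cup\Pi
\]
has $g-r$ elements, and each has a nominal capacity for every $e$ and $\rho$. A slot in $\Lc$ is the minus end of its pair with probability $1/2$. An index $z_i\in\Lc$ has a uniformly distributed position in $\{1,\dots,r\}$ within its group. We follow the indices $\sigma\in\Lc^j$ of $T_j$.

{\em Bounds that do not depend on the channel.} Start from $c_\sigma=C$ and $\beta_\sigma=1$ at depth $0$. For $\lambda\in\Lc$, define $\beta_{\sigma\lambda}=\kappa_\lambda\beta_\sigma+2\sqrt\eta$, where
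\[
(c_{\sigma\lambda},\kappa_\lambda)=
\begin{cases}
(c_\sigma,\ \gamma) & \text{if $\lambda$ is a slot},\\
(c_\sigma-(1-c_\sigma)/r,\ r+1) & \text{if $\lambda=z_i$},\\
(1,\ 0) & \text{if $\lambda$ is a pilot}.
\end{cases}
\]
By \eqref{eq:params}, $3C_1/4\le c_\sigma\le1$ up to depth $J$.

It suffices to treat $I(W)=C$, since a better channel can be degraded to this capacity by erasures. For $\sigma\in\Lc^j$ put $\bar I_\sigma=\E\, I(W^\sigma_{T_j})$. We claim that for $j\le J$,
\begin{equation}\label{eq:induct}
|\bar I_\sigma-c_\sigma|\le2j\eta(1+1/r)^j,\qquad \E\,\phi(W^\sigma_{T_j})\le\beta_\sigma .
\end{equation}
The first bound is at most $6J\eta\le\delta$, and so it implies $\bar I_\sigma\ge C_1/2$.

The claim is clear for $j=0$. Assume it for $\sigma\in\Lc^j$ with $j<J$. By (P2), the channel $W^{\sigma\lambda}_{T_{j+1}}$ is the $\lambda$-th synthetic channel in the setting of Lemma~\ref{lem:pattern}. There the $V_t$ and $V_{\nu,i}$ are independent copies of $W^\sigma_{T_j}$, independent of $e$ and $\rho$. By concavity, $\E Z(W^\sigma_{T_j})\le\sqrt{1-\bar I_\sigma^2}\le\exp(-C_1^2/8)$. Since $Z$ is multiplicative under $\otimes$, we get $\E(1-R_{\nu,r})\le\exp(-rC_1^2/8)$. Hence
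\begin{equation}\label{eq:close}
\E\,\big|I(W^{\sigma\lambda}_{T_{j+1}})-I^*_\lambda\big|\le g\,\E\xi\le\eta .
\end{equation}
It remains to average the nominal capacities, using Lemma~\ref{lem:step} for $\phi$.
\begin{itemize}
\item For a slot, averaging over $e$ gives $\E I^*_\lambda=\bar I_\sigma$ and $\E\phi(I^*_\lambda)\le\gamma\beta_\sigma$.
\item For $\lambda=z_i$, averaging \eqref{eq:nominal} over $\rho$ telescopes to $\E I^*_\lambda=\bar I_\sigma+(\bar I_\sigma-\E R_{0,r})/r$. This is within $\eta$ of $\bar I_\sigma-(1-\bar I_\sigma)/r$. Also $\E\phi(I^*_\lambda)\le(r+1)\beta_\sigma$.
\item For a pilot, $\E I^*_\lambda\ge1-\eta$ and $\E\phi(I^*_\lambda)\le\sqrt\eta$.
\end{itemize}
With \eqref{eq:close}, these give $|\bar I_{\sigma\lambda}-c_{\sigma\lambda}|\le(1+1/r)|\bar I_\sigma-c_\sigma|+2\eta$. With \eqref{eq:phi} and Jensen's inequality, they also give $\E\phi(W^{\sigma\lambda}_{T_{j+1}})\le\beta_{\sigma\lambda}$. This proves \eqref{eq:induct}.

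{\em Summing over indices.} The set $\Lc$ contains at most $Qr$ indices $z_i$. Their total deficit $c_\sigma-c_{\sigma z_i}$ is therefore at most $Q(1-c_\sigma)$, which is the total surplus of the pilots. So $\sum_{\lambda\in\Lc}c_{\sigma\lambda}\ge(g-r)c_\sigma$. Also $\sum_{\lambda\in\Lc}\kappa_\lambda\le\gamma g+Qr(r+1)\le\gamma'g$. Iterating and using \eqref{eq:params}, we get for small $\delta$
\begin{align*}
\sum_{\sigma\in\Lc^J}c_\sigma&\ge(g-r)^JC\ge(C-\delta)n_0,\\
\sum_{\sigma\in\Lc^J}\beta_\sigma&\le\Big(\gamma'^J+\frac{2\sqrt\eta}{1-\gamma'}\Big)n_0\le\delta^2n_0 .
\end{align*}

{\em The channels $D_\sigma$.} For $\sigma\in\Lc^J$, put $f_\sigma=\max(0,\,c_\sigma-\delta-\beta_\sigma/\delta)$. By \eqref{eq:induct} and \eqref{eq:phi} with $\theta=\delta^2$, the event $I(W_T^\sigma)\ge1-\delta^2$ has probability at least $f_\sigma$. On this event a hard decision errs with probability at most $\delta^2$, so $W_T^\sigma\succeq{\rm BSC}(\delta^2)$.

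Let $D_\sigma$ be ${\rm BSC}(\delta^2)$ followed by erasure with probability $1-f_\sigma$. It does not depend on $W$, and $\overline W{}^\sigma\succeq D_\sigma$. Finally, $I(D_\sigma)\ge f_\sigma-h(\delta^2)\ge f_\sigma-2\delta$. Summing over $\sigma$ gives $(C-5\delta)n_0$.
\end{proof}

\subsection{Extension to Parallel Channels}

We next divide the transmitted coordinates into packets, each of which may see its own channel. A packet that is lost or not yet sent sees the useless channel. Only the accumulated mutual information matters.

\begin{theorem}\label{thm:packets}
In the setting of Theorem~\ref{thm:main}, let $B=\lceil64/(\epsilon C_0)\rceil$. There is a mother polar code with $K$ information bits, of the length stated there, and $B$ disjoint packets of $q$ coordinates each, where $4K/C_0\le Bq\le16K/C_0$, with this property. If packet $i$ is sent over any BMS channel $W_i$, and
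\[
q\sum_{i=1}^BI(W_i)\ge(1+\epsilon/2)K,
\]
then SC decoding fails with probability at most $2^{-K^\alpha}$.
\end{theorem}

\begin{proof}
{\em The code.} Apply Proposition~\ref{prop:universal} with $C_1=C_0/8$ and $\delta=\epsilon C_0/128$. Choose $n_1=2^{m_1}$ so that, with $n_2=n_0n_1$, the ratio $R=K/n_2$ lies in $(C_0/8,C_0/4]$. If $c$ is large, then $n_0\le\sqrt K$ and $n_1\ge\sqrt K\ge\delta^{-\mu}$. The mother code has the $m_0$ levels of $T$ followed by $m_1$ more. So $2n_2\le N\le2^{m_0}\cdot 8K/C_0$, which gives the stated length.

Take the channels $D_\sigma$ for $C=R+6\delta$. By Lemma~\ref{lem:outer}, at least $n_1\sum_\sigma(I(D_\sigma)-\delta)\ge(C-6\delta)n_2=K$ indices $(\sigma,\tau)$ satisfy $Z(D_\sigma^\tau)\le2^{-K^{\alpha_1/2}}$. Let $\A$ consist of $K$ of them, and put $\alpha=\alpha_1/4$.

{\em Random packets.} Use an independent sample of $T$ in each of the $n_1$ blocks. Assign each of the $n_2$ transmitted coordinates to a packet, uniformly and independently.

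Fix channels $W_1,\dots,W_B$ whose average capacity is at least $C$, and let $W$ be their uniform mixture. Then $I(W)\ge C$. By (P2), the mixture of $\bW^{(\sigma,\tau)}$ over the patterns and the assignment is $(\overline W{}^\sigma)^\tau\succeq D_\sigma^\tau$. Therefore
\begin{equation}\label{eq:avg}
\E\sum_{S\in\A}Z(\bW^S)\le K2^{-K^{2\alpha}} .
\end{equation}

{\em One choice for all channels.} As in \cite{HU}, we pass to a finite set of channels by degradation. Let $d=\lceil3/\delta\rceil$. Every BMS channel is a mixture of BSCs. Round each crossover probability up to the nearest $p\le1/2$ for which $h(p)$ is a multiple of $1/d$. Then round the $d+1$ mixing weights down to multiples of $1/d^2$, and give the remainder to $p=1/2$. This degrades the channel and loses at most $3/d\le\delta$ in capacity. The result lies in a fixed set of at most $(d^2+1)^{d+1}$ channels.

There are $2^{O(\epsilon^{-2}\log(1/\epsilon))}$ $B$-tuples of rounded channels, and $K^\alpha\ge\epsilon^{-3}$ if $c$ is large. Apply Markov's inequality to \eqref{eq:avg} and take a union bound. With probability at least $3/4$, we have $\sum_{S\in\A}Z(\bW^S)\le2^{-K^\alpha}$ for every rounded tuple of average capacity at least $C$.

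By Chebyshev's inequality, with probability at least $1-B^2/(\delta^2n_2)\ge3/4$ no packet has more than $q=\lceil(1+\delta)n_2/B\rceil$ coordinates. Fix an outcome with both properties. Fill each packet to size $q$ with unused coordinates, which only upgrades the synthetic channels. There are enough of them, because $n_2\le Bq\le(1+2\delta)n_2\le N$. These inequalities also give the stated bounds on $Bq$.

Now let $W_1,\dots,W_B$ be as in the theorem. Since $\epsilon R/2\ge8\delta$, $R\le1/4$ and $\delta\le1/28$, their average capacity is at least
\[
\frac{(1+\epsilon/2)R}{1+2\delta}\ge\frac{R+8\delta}{1+2\delta}\ge R+7\delta=C+\delta .
\]
Their rounded versions thus have average capacity at least $C$. Degradation and (P3) finish the proof.
\end{proof}

\subsection{Extension to Arbitrary Rates}

The packets are small enough that a transmission can start and stop anywhere.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
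List the packets of Theorem~\ref{thm:packets} one after another. The choice of $B$ gives $2q\le\epsilon K/2$. Among any $n$ consecutive entries, at least $n-2q$ belong to packets that are sent in full. Give these packets the channel $W$ and all others the useless channel. Then
\[
q\sum_iI(W_i)\ge nI(W)-2q\ge(1+\epsilon/2)K,
\]
so Theorem~\ref{thm:packets} applies. The outputs from incomplete packets can only decrease the bound in (P3) that was used in its proof.
\end{proof}

\section{The Price of Puncturing}
\label{sec:price}

We cut the SC order at one point and compare how two channels of equal capacity divide their information across the cut. For $n=N$ this is the first of the bounds in \cite{HKU}. The additional step is to show that every pattern has a cut where the two channels differ noticeably.

We use the usual SC list decoder \cite{TV}. It ranks prefixes by their likelihood with all later bits treated as uniform, keeps at most $L$ of them, and outputs one of its final survivors. Ties are broken at random, and error probabilities are averaged over messages.

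\begin{proof}[Proof of Theorem~\ref{thm:converse}]
{\em The cut.} Add an independent uniform offset to each frozen bit, and tell the decoders the vector $f$ of offsets. By channel symmetry, neither error probability changes. Now $u$ is uniform and $f$ is a function of $u$.

Fix $1\le k\le m$, and let $\Pc$ be the set of indices that contain one of the first $k$ levels. It is an initial segment of the SC order. Let $K_1$ be the number of information bits in $\Pc$, and let $K_2=K-K_1$. The offsets $f_\Pc$ of the frozen bits in $\Pc$ are a function of $u_\Pc$.

A {\em level-$k$ block} consists of the $2^k$ coordinates that agree outside the first $k$ levels. Let $n_v$ be the number of transmitted coordinates in block $v$. Given $u_\Pc$, all coded bits of a block equal one common bit up to known flips. These common bits are uniform and independent from block to block. So on any BMS channel $V$,
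\begin{equation}\label{eq:suffix}
I(u;Y\mid u_\Pc)=\sum_vI(V^{\otimes n_v}),\qquad I(u_\Pc;Y)=nI(V)-\sum_vI(V^{\otimes n_v}).
\end{equation}

{\em Before the cut.} Use the BEC. The list held after the last index of $\Pc$ depends only on $Y$, $f_\Pc$ and the tie-breaking coins. It contains $u_\Pc$ with probability at least $1-p$. Fano's inequality for lists gives $H(u_\Pc\mid Y,f_\Pc)\le1+\log L+pK_1$. Since $H(u_\Pc\mid f_\Pc)=K_1$ and $I(u_\Pc;Y\mid f_\Pc)\le I(u_\Pc;Y)$, equation \eqref{eq:suffix} gives
\[
(1-p)K_1\le nC-\sum_v\big(1-(1-C)^{n_v}\big)+1+\log L .
\]

{\em After the cut.} Use $W$. We have $H(u\mid u_\Pc,f)=K_2$, and Fano's inequality gives $H(u\mid Y,u_\Pc,f)\le1+pK_2$. Since $I(u;Y\mid u_\Pc,f)\le I(u;Y\mid u_\Pc)$, equation \eqref{eq:suffix} gives
\[
(1-p)K_2\le\sum_vI(W^{\otimes n_v})+1 .
\]

By \eqref{eq:bec}, the difference $1-(1-C)^a-I(W^{\otimes a})$ is nonnegative for every $a\ge0$. By \eqref{eq:chain}, it equals $\Gamma$ for $a=2$. Let $A_k$ be the number of level-$k$ blocks with $n_v=2$. Adding the two bounds yields
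\begin{equation}\label{eq:cut}
(1-p)K\le nC-\Gamma A_k+\log L+2 .
\end{equation}

{\em Choosing the level.} Since $n\ge2$, we have $\ell\le m$. The blocks of all levels form a binary tree. Call a block {\em split} if both of its halves contain transmitted coordinates. The number of split blocks of levels $1,\dots,\ell$ equals $n$ minus the number of level-$\ell$ blocks with $n_v>0$. It is therefore at least $n-N/2^\ell\ge n/2$.

Every split block contains a block with $n_v=2$, namely any lowest split block inside it. A given block lies in at most $\ell$ blocks of levels $1,\dots,\ell$. Hence $A_1+\dots+A_\ell\ge n/(2\ell)$, and some $k$ has $A_k\ge n/(2\ell^2)$. Substituting this in \eqref{eq:cut} proves \eqref{eq:converse}.

For the last assertion, $nC\le(1+\epsilon)K+1$, so \eqref{eq:converse} gives $\Gamma n/(2\ell^2)\le3\epsilon K$. Since $n\ge K$, we get $\ell\ge\sqrt{\Gamma/(6\epsilon)}$. Finally, $N>n2^{\ell-2}\ge K2^{\ell-2}$.
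\end{proof}

\section{Conclusion}
\label{sec:conclusion}

A single punctured polar code, under the standard SC decoder, can be rateless and capacity-achieving over all BMS channels. For overhead $\epsilon$ and large $K$, the least possible value of $\log(N/K)$ lies between constant multiples of $\epsilon^{-1/2}$ and $\epsilon^{-1/2}\log^3(1/\epsilon)$. In particular, mother codes whose rate is bounded away from zero cannot achieve this, even with list decoding.

The construction is asymptotic and uses a random pattern, and we make no claim about short lengths. The lower bound uses an erasure channel and a second channel of the same capacity. It remains open whether a shorter mother code suffices for a class ordered by degradation, such as the BSCs or the binary-input AWGN channels alone.

\end{document}
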